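\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\haar}{\mathsf{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of ergodicity for skew products over linearly recurrent IETs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Chaika and Robertson's theorem that almost every mean-zero step function defines an ergodic skew product over a given linearly recurrent interval exchange transformation.
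The proof shows that only the position of one discontinuity needs to be typical.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Suppose that $T$ is a Borel bijection of $[0,1)$ for which Lebesgue measure is invariant and ergodic.
Each integrable Borel function $f : [0,1) \to \R$ determines a \define{skew product}
\[
T_f(x,t) = (Tx, t + f(x))
\]
that preserves Lebesgue measure $\haar$ on $[0,1) \times \R$.
By a theorem of Atkinson~\cite{Atk76} the skew product is conservative exactly when $f$ has zero mean.
Whether it is then ergodic is a more delicate matter.

We consider this problem when $T$ is an \define{interval exchange transformation}.
This means that $[0,1)$ is cut at a finite, non-empty set $D \subset (0,1)$ and that $T$ rearranges the resulting left-closed, right-open intervals by translations.
The permutation of the intervals is always assumed to be irreducible, so that $T[0,\beta) \ne [0,\beta)$ for every $\beta \in D$.

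Over circle rotations ergodicity is known for many skewing functions, see for instance Oren~\cite{Ore83} and Pask~\cite{Pas90}.
Over exchanges of more intervals there are ergodic examples due to Conze and Fr\k{a}czek~\cite{CF11} and non-ergodic ones due to Fr\k{a}czek and Ulcigrai~\cite{FU14}.
Our purpose is to give a short proof of the following result.

\begin{theorem}[Chaika and Robertson~\cite{CR19}]
\label{thm:main}
If $T$ is a linearly recurrent interval exchange transformation then $T_f$ is ergodic for almost every mean-zero step function $f : [0,1) \to \R$.
\end{theorem}

The terms have the same meaning as in \cite{CR19}.
Put $D_n = D \cup T^{-1} D \cup \cdots \cup T^{-n} D$ and let $\eta(n)$ be the least length of the intervals into which $D_n$ cuts $[0,1)$.
Then $T$ is \define{linearly recurrent} if $D \cap T^{-n} D = \varnothing$ for every $n \ge 1$ and $\inf_{n \ge 1} n \eta(n) > 0$.
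A mean-zero step function with $d \ge 1$ discontinuities is described by the lengths $x_1,\dots,x_{d+1} > 0$ of its steps and its values $y_1,\dots,y_{d+1}$ on them.
These data range over the manifold $\mathcal{C}_d$ defined by $\sum x_i = 1$, $\sum x_i y_i = 0$ and $y_i \ne y_{i+1}$ for $1 \le i \le d$.
\define{Almost every} means that, for each $d \ge 1$, the exceptions form a Lebesgue null subset of $\mathcal{C}_d$.

Apart from ergodicity we use only one property of $T$.
Say that $T$ has \define{separated orbits} with constant $c > 0$ if
\begin{equation}
\label{eqn:separated}
|T^n x - x| \ge \frac{2c}{n}
\end{equation}
for all $x \in [0,1)$ and all $n \ge 1$.
We will deduce Theorem~\ref{thm:main} from a stronger statement, in which $T$ need not be an interval exchange transformation and only one parameter varies.

\begin{theorem}
\label{thm:oneParameter}
Let $T$ be an ergodic, Lebesgue measure-preserving Borel bijection of $[0,1)$ with separated orbits.
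Let $g : [0,1) \to \R$ be any integrable Borel function with zero mean and put
\begin{equation}
\label{eqn:family}
f_a = g + 1_{[0,a)} - a.
\end{equation}
Then $T_{f_a}$ is ergodic for almost every $a \in (0,1)$.
\end{theorem}

The closest work besides \cite{CR19} is that of Argentieri, Berk and Trujillo~\cite{ABT24}, who gave a second proof of Theorem~\ref{thm:main} for $d \ge 2$ and extended it to almost every interval exchange transformation.
Both of those papers conclude from the fact that the jumps of $f$ generate a dense subgroup of $\R$, which requires $d \ge 2$.
Our argument does not use this fact and covers $d = 1$ as well.
It does not recover the extension in \cite{ABT24}, nor the variant for $\Z$-valued skew products mentioned in \cite{CR19}.

Section~\ref{sec:outline} divides the proof into two steps and compares it with the earlier ones.
The steps are carried out in Sections~\ref{sec:valuesGiveErgodicity} and \ref{sec:separationGivesValues}, and three standard lemmas are proved in the appendices.
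Beyond textbook measure theory and ergodic theory, we quote only the minimality and ergodicity of linearly recurrent interval exchange transformations.
We leave open the following relative of a question asked in \cite{CR19}.

\begin{question}
Does Theorem~\ref{thm:oneParameter} hold without the assumption of separated orbits?
\end{question}

\section{Proving ergodicity by sliding a discontinuity}
\label{sec:outline}

From now on $T$ is an ergodic, Lebesgue measure-preserving Borel bijection of $[0,1)$.
For $n \in \Z$ define $S_n f$ by $T_f^n(x,t) = (T^n x, t + S_n f(x))$.
Thus for $n \ge 1$ we have
\[
S_n f(x) = \sum_{i=0}^{n-1} f(T^i x),
\qquad
S_{-n} f(T^n x) = - S_n f(x).
\]
The next two lemmas are proved in Appendix~\ref{apdx:standard}.
The first is the part of Atkinson's theorem that we need.
The second supplies invariant functions that depend measurably on a parameter.

\begin{lemma}
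\label{lem:recurrence}
If $f$ is integrable with zero mean then $T_f$ is conservative.
In particular, given $B \subset [0,1)$ of positive measure, $\epsilon > 0$ and $N \in \N$, there are $x \in B$ and $n \ge N$ with $T^n x \in B$ and $|S_n f(x)| < \epsilon$.
\end{lemma}

\begin{lemma}
\label{lem:test}
Let $\Theta$ be an open subset of a Euclidean space.
Let $(\theta,x) \mapsto f_\theta(x)$ be a Borel function on $\Theta \times [0,1)$ such that every $f_\theta$ is integrable with zero mean.
There is a countable set $\mathcal{F}$ of Borel functions $\Theta \times [0,1) \times \R \to [0,1]$ with the following properties.
\begin{enumerate}[label=\textup{\textbf{I\arabic*}.},ref=\textup{\textbf{I\arabic*}}]
\item
\label{inv:1}
$F(\theta,Tx,t + f_\theta(x)) = F(\theta,x,t)$ for every $F \in \mathcal{F}$ and every $(\theta,x,t)$.
\item
\label{inv:2}
For each $\theta$, the map $T_{f_\theta}$ is ergodic if and only if $F(\theta,\cdot,\cdot)$ is $\haar$ almost everywhere constant for every $F \in \mathcal{F}$.
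\end{enumerate}
Moreover, the set of $\theta$ for which $T_{f_\theta}$ is ergodic is Borel.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:oneParameter}]
A linearly recurrent interval exchange transformation is ergodic and has separated orbits (see Appendix~\ref{apdx:separation}).
Fix $d \ge 1$.
The numbers $a_i = x_1 + \cdots + x_i$ and $v_i = y_i - y_{i+1}$, where $1 \le i \le d$, are smooth global coordinates on $\mathcal{C}_d$.
They are subject only to $0 < a_1 < \cdots < a_d < 1$ and $v_i \ne 0$, and the corresponding step function is
\[
f = \sum_{i=1}^d v_i \big( 1_{[0,a_i)} - a_i \big)
\]
because the two sides have the same jumps and the same mean.
Fix all coordinates except $a_d$.
Then $f / v_d$ has the form \eqref{eqn:family} with $a = a_d$ and with $g$ independent of $a_d$.
The map $(x,t) \mapsto (x,v_d t)$ conjugates $T_{f/v_d}$ to $T_f$ and preserves null sets, so $T_f$ is ergodic for almost every $a_d$.
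The set of non-ergodic parameters is Borel by Lemma~\ref{lem:test}, and is therefore null by Fubini's theorem.
\end{proof}

The earlier proofs show that invariant objects are preserved under vertical translation by the jumps of $f$.
To do so they follow two nearby points whose orbits pass on opposite sides of one discontinuity, and they perturb $f$ to make that happen.
Chaika and Robertson compare generic points of induced maps, for which they need a power saving for ergodic sums, a quantitative form of Atkinson's theorem and an ergodic decomposition of $\haar$.
Argentieri, Berk and Trujillo construct a measurable family of invariant measures, disintegrate each one along the vertical fibers, and compare the fiber measures over the two points.
This uses the density of orbit segments and the intervals of continuity of $T^n$.

We keep two ideas from those papers.
Taking density points in the space of skewing functions is due to \cite{CR19}.
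Perturbing $f$ at a single return time, so that no quantitative recurrence is needed in the linearly recurrent case, is due to \cite{ABT24}.
The new point is that no second orbit is needed, and no discontinuity has to be crossed.
Indeed, for the family \eqref{eqn:family} and $n \ge 1$ we have
\begin{equation}
\label{eqn:drift}
S_n f_a(x) = S_n g(x) + \# \{ 0 \le i < n : T^i x < a \} - na,
\end{equation}
so while $a$ slides in a gap of the orbit segment the sum is affine in $a$ with slope $-n$.
By moving $a$ a distance of order $1/n$ we can make a sum that is close to zero sweep out an interval of definite length.
A slope of order $n$ is used in a similar way by Pask~\cite{Pas90} for piecewise smooth skewing functions, where the variable is $x$ rather than a parameter.

To make this precise we adapt Schmidt's essential values~\cite{Sch77} to families.
Fix $g$ and $f_a$ as in Theorem~\ref{thm:oneParameter}.
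Call $s \in \R$ a \define{joint essential value} if, for every Borel set $A \subset (0,1) \times [0,1)$ of positive measure and every $\epsilon > 0$, there are $a \in (0,1)$, $x \in [0,1)$ and $n \in \Z$ with the following properties.
\begin{enumerate}[label=\textup{\textbf{E\arabic*}.},ref=\textup{\textbf{E\arabic*}}]
\item
\label{ess:1}
Both $(a,x)$ and $(a,T^n x)$ belong to $A$.
\item
\label{ess:2}
$|S_n f_a(x) - s| < \epsilon$.
\end{enumerate}
The next two results together give Theorem~\ref{thm:oneParameter}.

\begin{theorem}
\label{thm:valuesGiveErgodicity}
If, for some $c > 0$, every $s \in (0,c)$ is a joint essential value then $T_{f_a}$ is ergodic for almost every $a \in (0,1)$.
\end{theorem}

\begin{theorem}
\label{thm:separationGivesValues}
If $T$ has separated orbits with constant $c$ then every $s \in (0,c)$ is a joint essential value.
\end{theorem}

\section{Proof of Theorem~\ref{thm:valuesGiveErgodicity}}
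\label{sec:valuesGiveErgodicity}

This is the classical fact that essential values are periods of invariant functions~\cite{Sch77}, with the parameter carried along.

\begin{proof}[Proof of Theorem~\ref{thm:valuesGiveErgodicity}]
Apply Lemma~\ref{lem:test} to the family $f_a$ and fix $F \in \mathcal{F}$.
As $\mathcal{F}$ is countable, by \ref{inv:2} it is enough to show that, for almost every $a$, the function $F(a,\cdot,\cdot)$ is almost everywhere constant.
For $h > 0$ the average
\[
F_h(a,x,t) = \frac{1}{h} \int_0^h F(a,x,t+u) \intd u
\]
is Borel, satisfies the identity in \ref{inv:1} at every point, and is Lipschitz in $t$ with constant $1/h$.

\begin{claim}
Fix $h > 0$, $t \in \R$ and $s \in (0,c)$.
Then $F_h(a,x,t) = F_h(a,x,t+s)$ for almost every $(a,x)$.
\end{claim}
\begin{proof}[Proof of claim]
If not, there are closed intervals $I,J$ with rational endpoints, at a distance $\delta > 0$ from each other, such that
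\[
A = \{ (a,x) : F_h(a,x,t) \in I \textup{ and } F_h(a,x,t+s) \in J \}
\]
has positive measure.
Take $a,x,n$ satisfying \ref{ess:1} and \ref{ess:2} with $\epsilon = h \delta$.
By \ref{inv:1} and \ref{ess:1} we have
\[
F_h(a,T^n x, t + S_n f_a(x)) = F_h(a,x,t) \in I,
\qquad
F_h(a,T^n x,t+s) \in J.
\]
By \ref{ess:2} and the Lipschitz bound these two numbers differ by less than $\delta$, a contradiction.
\end{proof}

Almost every $(a,x)$ satisfies the conclusion of the claim for all rational $h > 0$, $t \in \R$ and $s \in (0,c)$ at once.
For such a pair and every rational $h > 0$, the continuous function $F_h(a,x,\cdot)$ is constant.
Letting $h \to 0$, the Lebesgue differentiation theorem shows that $F(a,x,\cdot)$ is almost everywhere equal to a constant, which must be $\phi(a,x) := F_1(a,x,0)$.
For such a pair we also have
\[
\phi(a,Tx) = F_1(a,x,-f_a(x)) = \phi(a,x)
\]
by \ref{inv:1}.
Fubini's theorem and ergodicity of $T$ now show that, for almost every $a$, the function $\phi(a,\cdot)$ is almost everywhere constant, and hence so is $F(a,\cdot,\cdot)$.
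\end{proof}

\section{Proof of Theorem~\ref{thm:separationGivesValues}}
\label{sec:separationGivesValues}

In this section $T$ satisfies \eqref{eqn:separated}.
We write $|M|$ for the Lebesgue measure of $M \subset \R$.

\subsection{The discontinuity can slide to one side}

\begin{lemma}
\label{lem:slide}
For every $a \in (0,1)$, $x \in [0,1)$ and $n \ge 1$ there is $\sigma \in \{-1,1\}$ such that
\[
S_n f_{a + \sigma r/n}(x) = S_n f_a(x) - \sigma r
\]
whenever $0 \le r \le c$ and $a + \sigma r/n \in (0,1)$.
\end{lemma}
\begin{proof}
By \eqref{eqn:separated} any two of the points $x,Tx,\dots,T^{n-1}x$ are more than $2c/n$ apart.
So one of the intervals $[a - \frac{c}{n},a)$ and $[a,a + \frac{c}{n})$ contains none of them.
Take $\sigma = -1$ if the first contains none, and $\sigma = 1$ otherwise.
The count in \eqref{eqn:drift} is then the same for $a + \sigma r/n$ as for $a$.
\end{proof}

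\subsection{Sliding at a return to uniform density points}

\begin{proof}[Proof of Theorem~\ref{thm:separationGivesValues}]
Fix $s \in (0,c)$, a Borel set $A \subset (0,1) \times [0,1)$ of positive measure, and $\epsilon > 0$.
We may assume $\epsilon < c - s$.
For $n \ge 1$ put
\[
M_n(a,x) = \{ r \in [-c,c] : (a + r/n, x) \notin A \}
\]
and note that $|M_n(a,x)|$ is a Borel function of $(a,x)$.
Applying the Lebesgue density theorem to each slice $\{ a : (a,x) \in A \}$, and then Fubini's theorem, we see that $|M_n(a,x)| \to 0$ for almost every $(a,x) \in A$.
Hence there is $N \in \N$ for which
\[
G = \{ (a,x) \in A : |M_n(a,x)| < \epsilon/4 \textup{ for all } n \ge N \}
\]
has positive measure.

Fix $a$ such that $B = \{ x : (a,x) \in G \}$ has positive measure.
Lemma~\ref{lem:recurrence} gives $x \in B$ and $n \ge N$ with $T^n x \in B$ and $|S_n f_a(x)| < \epsilon/2$.
Let $\sigma$ be the sign that Lemma~\ref{lem:slide} associates with $a$, $x$ and $n$.

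The set $M_n(a,x) \cup M_n(a,T^n x)$ has measure less than $\epsilon/2$, so it omits $\sigma r$ for some $r$ in the interval $[s,s + \epsilon/2] \subset [0,c]$.
Put $a' = a + \sigma r/n$.
Then $(a',x)$ and $(a',T^n x)$ both belong to $A$.
In particular $a' \in (0,1)$, and Lemma~\ref{lem:slide} gives
\[
|S_n f_{a'}(x) + \sigma s| \le |S_n f_a(x)| + |r - s| < \epsilon.
\]
Thus \ref{ess:1} and \ref{ess:2} are satisfied by $(a',x,n)$ if $\sigma = -1$ and by $(a',T^n x,-n)$ if $\sigma = 1$.
\end{proof}

\appendix

\section{Recurrence and invariant functions}
\label{apdx:standard}

Here we prove Lemmas~\ref{lem:recurrence} and \ref{lem:test}.
Both arguments are standard.

\begin{proof}[Proof of Lemma~\ref{lem:recurrence}]
Suppose that $\haar(W) > 0$ and that the sets $T_f^k W$ are pairwise disjoint.
By the theorems of Birkhoff and Egorov we may shrink $W$, keeping its measure positive, so that $t$ is bounded and $S_k f(x)/k \to 0$ uniformly for $(x,t) \in W$.
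The sets $T_f^k W$ with $n \le k < 2n$ then have total measure $n \haar(W)$ and lie in a strip of measure $o(n)$, which is impossible.
So $T_f$ is conservative.
By Halmos's recurrence theorem \cite[Section~1.1]{Aar97} almost every point of $B \times [0,\epsilon)$ returns to that set infinitely often, and this gives the second assertion.
\end{proof}

For Lemma~\ref{lem:test} we use Hopf's ratio ergodic theorem in the following form.

\begin{theorem}[{see \cite[Section~2.2]{Aar97}}]
\label{thm:hopf}
Let $R$ be a conservative transformation preserving a $\sigma$-finite measure $\haar$, and let $\mathscr{Z}$ be its $\sigma$-algebra of invariant sets.
Let $w > 0$ be such that $P = w \haar$ is a probability measure, and let $Q$ be a measurable set.
Then for almost every $z$ the denominator of
\begin{equation}
\label{eqn:ratio}
\frac{\sum_{k=0}^{n-1} 1_Q(R^k z) \, w(R^k z)}{\sum_{k=0}^{n-1} w(R^k z)}
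\end{equation}
tends to infinity and the ratio converges to the conditional probability $P(Q \mid \mathscr{Z})(z)$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Take $w(x,t) = e^{-|t|}/2$ and $P = w \haar$.
Let $Q \subset [0,1) \times \R$ be a rectangle with rational corners.
With $R = T_{f_\theta}$, define $F^Q(\theta,z)$ to be the limit superior of \eqref{eqn:ratio} if the denominator tends to infinity, and to be $0$ otherwise.
Let $\mathcal{F}$ consist of these functions.
They are Borel with values in $[0,1]$.
They satisfy \ref{inv:1} because deleting the first term of each sum affects neither the divergence of the denominator nor, when it diverges, the limit superior.

Fix $\theta$.
By Lemma~\ref{lem:recurrence} and Theorem~\ref{thm:hopf} we have $F^Q(\theta,\cdot) = P(Q \mid \mathscr{Z}_\theta)$ almost everywhere, where $\mathscr{Z}_\theta$ consists of the $T_{f_\theta}$ invariant Borel sets.
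If $T_{f_\theta}$ is ergodic then all these functions are almost everywhere constant.
Conversely, if they are all almost everywhere constant then the constants are $P(Q)$, so every $Z \in \mathscr{Z}_\theta$ satisfies $P(Z \cap Q) = P(Z) P(Q)$ for every rational rectangle $Q$.
By the $\pi$-$\lambda$ theorem the same holds for every Borel set $Q$, and taking $Q = Z$ gives $P(Z) \in \{0,1\}$.
This proves \ref{inv:2}.
Finally, the ergodic parameters are the common zeros of the countably many Borel functions $\theta \mapsto \int |F^Q(\theta,z) - P(Q)| \intd P(z)$.
\end{proof}

\section{Ergodicity and separation in the base}
\label{apdx:separation}

Let $T$ be a linearly recurrent interval exchange transformation.
Keane~\cite{Kea75} showed that an irreducible interval exchange transformation with $D \cap T^{-n} D = \varnothing$ for all $n \ge 1$ is minimal.
Boshernitzan's criterion~\cite{Bos85,Vee87} states that a minimal interval exchange transformation with $\limsup n \eta(n) > 0$ is uniquely ergodic.
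So Lebesgue measure is ergodic for $T$.
That $T$ has separated orbits is also well known, and is stated in \cite{CR19}.
The following lemma gives it with $c = \frac{1}{4} \inf_{n \ge 1} n \eta(n)$.

\begin{lemma}
\label{lem:separation}
We have $|T^n x - x| \ge \eta(2n)$ for all $x \in [0,1)$ and all $n \ge 1$.
\end{lemma}
\begin{proof}
Among the intervals into which $D_n$ cuts $[0,1)$, let $[p,q)$ be the one containing $x$.
On it $T^n$ is translation by $\tau = T^n x - x$, and $\tau \ne 0$ by minimality.
If $|\tau| \ge q - p$ we are done, because $q - p \ge \eta(n) \ge \eta(2n)$.
Otherwise put $e = q$ if $\tau > 0$ and $e = p$ if $\tau < 0$.
Since $[p + \tau, q + \tau) \subset [0,1)$ the endpoint $e$ is neither $0$ nor $1$, so $e \in D_n$.
Also $e - \tau \in [p,q)$, so $T^n(e - \tau) = e$.
Thus $e$ and $e - \tau$ are distinct points of $D_{2n}$, whence $|\tau| \ge \eta(2n)$.
\end{proof}

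\end{document}
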